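# Thin Dirichlet–Neumann strips and layers: eigenvalue asymptotics to all orders for bounded curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Laplacian between two parallel hypersurfaces at distance $\varepsilon$, with a Dirichlet condition on one and a Neumann condition on the other. For $C^2$ hypersurfaces, Krejčiřík determined each fixed eigenvalue up to an error $O(1)$. We assume only that the curvature is bounded and measurable. We give an explicit effective operator whose error is $o(\varepsilon)$ for each fixed eigenvalue, with a bound that is uniform below the second transverse threshold. For every $N$ we also construct an effective problem on the hypersurface with error $O(\varepsilon^{2N})$. The explicit operator contains a nonlocal term, and we determine the exact cost of omitting it. Finally, we improve the known norm-resolvent rate $\varepsilon^{3/2}$ to the optimal rate $\varepsilon^2$, without differentiating the curvature.

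## 1. Setting and previous results

Let $\Sigma\subset\mathbb R^{n+1}$, $n\ge1$, be a connected oriented $C^{1,1}$ hypersurface. It need not be compact or complete. Let $\mathbf n$ be its unit normal and $L=-d\mathbf n$ its shape operator. Assume $\|L\|\le K$ almost everywhere, with $K>0$. Put
$$\kappa=\operatorname{tr}L,\qquad \kappa_0=\operatorname*{ess\,inf}\kappa,\qquad h(x,t)=\det(1-\varepsilon tL(x)).$$
For $\varepsilon K<1$ define, on $\Sigma\times(0,1)$,
$$q[\psi]=\iint\Big(|(1-\varepsilon tL)^{-1}\nabla\psi|^2+\varepsilon^{-2}|\partial_t\psi|^2\Big)h,\qquad m[\psi]=\iint\psi^2h .$$
Here $\nabla$ is the gradient on $\Sigma$, and all functions are real. The form domain is
$$\mathcal Q=\{\psi\in L^2(0,1;H^1_0(\Sigma))\cap H^1(0,1;L^2(\Sigma)):\ \psi(\cdot,0)=0\}.$$

When $(x,t)\mapsto x+\varepsilon t\mathbf n(x)$ is injective, the associated operator $H_\varepsilon$ is the Laplacian in the layer of width $\varepsilon$ along $\Sigma$. It has the Neumann condition at $t=1$ and the Dirichlet condition elsewhere. For $n=1$ this is the strip of [1]. Injectivity plays no role below.

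For two quadratic forms $f,g$ on the same space, with $g>0$, write
$$\lambda_j(f,g)=\inf_{\dim F=j}\ \sup_{0\ne u\in F}\ f[u]/g[u].$$
We use the same notation for the min–max values of an operator. Set $\lambda_j=\lambda_j(q,m)$ and $\Lambda=\pi^2/4$. Let $-\Delta$ be the Laplacian on $\Sigma$ with form domain $H_0^1(\Sigma)$.

**Previous results.** For $C^2$ hypersurfaces and fixed $j$, Krejčiřík proved
$$\lambda_j=\frac{\Lambda}{\varepsilon^2}+\lambda_j\Big(-\Delta+\frac\kappa\varepsilon\Big)+O(1)=\frac{\Lambda}{\varepsilon^2}+\frac{\kappa_0}\varepsilon+o(\varepsilon^{-1}).\tag{1}$$
He did this first for strips [1, Theorems 1.1 and 1.2], and then in every dimension [2]. For strips with $\kappa'\in L^\infty$ he also proved a norm-resolvent estimate of order $\varepsilon^{3/2}$ [1, Theorem 3.1]. To my knowledge these are the best general results for this problem. Related models are treated in [3] (ruled surfaces) and [4] (localization at curvature extrema in thin stiff bands).

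Effective operators to all orders are known for smooth thin fibre bundles with pure Dirichlet conditions [5, 6]. The abstract reduction of [7] requires a bounded tangential derivative of the transverse spectral projection. For Dirichlet tubes, [8] obtains the leading effective operator under weak regularity assumptions. These works do not give expansions beyond (1) under the hypotheses of [1, 2].

## 2. Results

Errors are measured in terms of
$$E_j=\lambda_j\Big(-\Delta+\frac{\kappa-\kappa_0}{\varepsilon}\Big)\ge0 .$$
For fixed $j$ one always has $E_j=o(\varepsilon^{-1})$; see Lemma 6.

### An explicit effective operator

Put
$$\tau=\frac12+\frac2{\pi^2},\qquad c_*=\frac14-\frac1{\pi^2},\qquad \rho=h(\cdot,\tau),\qquad S=2L-\kappa\,\mathrm{Id},$$
and
$$V=\frac\Lambda{\varepsilon^2}+\frac\kappa\varepsilon+\frac12\operatorname{tr}L^2+c_*\kappa^2+\varepsilon\Big[c_*\big(2\operatorname{tr}L^3+\kappa\operatorname{tr}L^2\big)+\Big(\frac4{\pi^4}-\frac1{3\pi^2}\Big)\kappa^3\Big].$$
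On $H_0^1(\Sigma)$ define
$$e^{\rm loc}[\varphi]=\int_\Sigma\big(|(1-\varepsilon\tau L)^{-1}\nabla\varphi|^2+V\varphi^2\big)\rho,\qquad m_*[\varphi]=\int_\Sigma\varphi^2\rho .$$
This pair describes the Schrödinger operator with potential $V$ on the parallel hypersurface at distance $\tau\varepsilon$.

For $p\ge1$ let $o_p$ be the odd element of $\{p,p+1\}$, and set
$$\gamma_p=\pi^2p(p+1),\qquad \beta_p=\frac{2(-1)^p}{\pi^2o_p^2},\qquad \zeta_p=-\frac1{o_p\gamma_p}.$$
Define the nonlocal quadratic form
$$\mathcal N[\varphi]=\sum_{p\ge1}\ \min_{w\in H_0^1(\Sigma)}\int_\Sigma\Big(\varepsilon^2|\nabla w+\beta_pS\nabla\varphi|^2+\gamma_p(w-\zeta_p\kappa\varphi)^2\Big).\tag{2}$$
The $p$-th minimizer is $(\gamma_p-\varepsilon^2\Delta)^{-1}\big(\gamma_p\zeta_p\kappa\varphi+\varepsilon^2\beta_p\operatorname{div}(S\nabla\varphi)\big)$. The form $\mathcal N$ is nonnegative and bounded on $H_0^1(\Sigma)$, so $e=e^{\rm loc}+\mathcal N$ is closed. Write
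$$\mu_j=\lambda_j(e,m_*),\qquad \mu_j^{\rm loc}=\lambda_j(e^{\rm loc},m_*).$$

**Theorem 1.** Let $0<\theta<2\pi^2$. There are $c,C>0$, depending only on $n$ and $\theta$, such that
$$|\lambda_j-\mu_j|\le C\varepsilon^2K^2(K^2+E_j)$$
whenever $\varepsilon K\le c$ and $\varepsilon^2E_j\le\theta$.

For fixed $j$ the error is always $o(\varepsilon)$. By Lemma 6, it is $O(\varepsilon^{3/2})$ if $\kappa$ is $C^2$ near a point of $\Sigma$ where it equals $\kappa_0$. It is $O(\varepsilon^2)$ if $\kappa=\kappa_0$ on a nonempty open set. The number $2\pi^2/\varepsilon^2$ is the gap between the first two transverse thresholds, so the theorem covers any fixed fraction of that gap.

**Corollary 2.** Under the same hypotheses,
$$\Big|\lambda_j-\frac\Lambda{\varepsilon^2}-\lambda_j\Big(-\Delta+\frac\kappa\varepsilon+\frac12\operatorname{tr}L^2\Big)-c_*\kappa_0^2\Big|\le C\varepsilon K(K^2+E_j).$$
In particular, for every strip and every fixed $j$,
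$$\lambda_j=\Big(\frac\pi{2\varepsilon}\Big)^2+\lambda_j\Big(-\Delta+\frac\kappa\varepsilon\Big)+\Big(\frac34-\frac1{\pi^2}\Big)\kappa_0^2+o(1).\tag{3}$$

Thus the $O(1)$ remainder of [1, Theorem 1.2] always converges, and (3) gives its limit.

### All orders

Let $\chi_p(t)=\sqrt2\sin((p+\frac12)\pi t)$ for $p\ge0$, and let $\chi=\chi_0$. Put
$$P\psi=\int_0^1\psi\chi\,dt,\qquad \mathcal W=\{w\in\mathcal Q:Pw=0\},\qquad a=q-\Lambda\varepsilon^{-2}m .$$
Let $q_0,a_0$ be the forms $q,a$ with $L$ replaced by $0$. For $w=\sum_{p\ge1}w_p\chi_p\in\mathcal W$,
$$a_0[w]=\sum_{p\ge1}\big(\|\nabla w_p\|^2+\gamma_p\varepsilon^{-2}\|w_p\|^2\big).$$

Define linear maps $J_N:H_0^1(\Sigma)\to\mathcal Q$ recursively, starting from $J_0\varphi=\varphi\chi$. Given $J_N$, let $Z_N\varphi\in H_0^1(\Sigma)$ solve
$$q(J_NZ_N\varphi,J_N\tilde\varphi)=a(J_N\varphi,J_N\tilde\varphi)\qquad\text{for all }\tilde\varphi\in H_0^1(\Sigma).\tag{4}$$
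Then let $(J_N-J_{N+1})\varphi\in\mathcal W$ solve
$$a_0\big((J_N-J_{N+1})\varphi,w\big)=a(J_N\varphi,w)-q(J_NZ_N\varphi,w)\qquad\text{for all }w\in\mathcal W.\tag{5}$$
Equation (4) is a coercive linear problem on $\Sigma$. Equation (5) is solved mode by mode by the resolvents $(\gamma_p-\varepsilon^2\Delta)^{-1}$. The recursion involves no spectral parameter and requires no derivative of $L$. Put
$$\mu_j^{(N)}=\lambda_j(q\circ J_N,\ m\circ J_N).$$

**Theorem 3.** For each $N\ge0$ there are $c_N,C_N>0$, depending only on $n$ and $N$, such that
$$0\le\mu_j^{(N)}-\lambda_j\le C_NK^2\,(\varepsilon K+\varepsilon^2E_j)^{2N}$$
whenever $\varepsilon K+\varepsilon^2E_j\le c_N$. In particular, $\lambda_j=\mu_j^{(N)}+O(\varepsilon^{2N})$ for fixed $j$.

The case $N=0$ corresponds to the test functions and the accuracy of [1, 2].

### The size of the nonlocal term

Fix a bounded representative of $\kappa$. With $d$ the intrinsic distance on $\Sigma$, let
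$$\omega(\varepsilon)=\sup\{|\kappa(x)-\kappa(y)|:d(x,y)\le\varepsilon\}.$$

**Theorem 4.** Under the hypotheses of Theorem 1,
$$|\lambda_j-\mu_j^{\rm loc}|\le C\omega(\varepsilon)^2+C\varepsilon^2K^2(K^2+E_j).\tag{6}$$
Conversely, let $n=1$ and $\kappa(s)=\sum_{l\ge0}b_l\cos(2^ls)$, where $s$ is arc length, $b_l\ge0$ and $\sum b_l\le K$. Then, for $\varepsilon=2^{-k}$,
$$\lambda_j-\mu_j^{\rm loc}\ge c\,b_k^2-C\varepsilon^2K^2(K^2+E_j).\tag{7}$$

For example, let $b_l=2^{-\alpha l}$ with $0<\alpha\le\frac12$. Then $\kappa\in C^{0,\alpha}$, and $\lambda_j-\mu_j^{\rm loc}\asymp\varepsilon^{2\alpha}$ along $\varepsilon=2^{-k}$. So the term $\omega(\varepsilon)^2$ is sharp, and $\mathcal N$ cannot be dropped from Theorem 1.

### The resolvent

In $L^2(\Sigma\times(0,1))$ let
$$\hat H_\varepsilon=h^{1/2}H_\varepsilon h^{-1/2},\qquad \hat H_0=-\Delta+\kappa/\varepsilon-\varepsilon^{-2}\partial_t^2,$$
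the latter with form domain $\mathcal Q$. For $n=1$ these are the operators compared in [1, Theorem 3.1].

**Theorem 5.** Fix $k>-\kappa_0$ and put $z=\Lambda/\varepsilon^2-k/\varepsilon$. As $\varepsilon\to0$,
$$\Big(\frac{c_*\kappa_0^2}{(k+\kappa_0)^2}+o(1)\Big)\varepsilon^2\le\big\|(\hat H_\varepsilon-z)^{-1}-(\hat H_0-z)^{-1}\big\|\le C\varepsilon^2 .$$

**Methods and credit.** The splitting $\psi=\varphi\chi+w$ is the one used in [1, 2, 9]. Smoothing the curvature at an $\varepsilon$-dependent scale, as in the proof of (6), follows an idea of [8]. The recursion (4)–(5) adapts preconditioned subspace iteration [10] and iterated condensation [11] from numerical analysis. Here the iterated subspace is infinite-dimensional, and no spectral gap separates it from its complement.

## 3. Preliminaries

**Lemma 6.** For fixed $j$, $\varepsilon E_j\to0$. If $\kappa-\kappa_0\le C\,d(\cdot,x_0)^2$ near some $x_0\in\Sigma$, then $E_j=O(\varepsilon^{-1/2})$. If $\kappa=\kappa_0$ on a nonempty open set, then $E_j=O(1)$.

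*Proof.* For $\delta>0$ the set $\{\kappa-\kappa_0<\delta\}$ has positive measure. Choose $j$ orthonormal functions supported in it, and approximate them in $L^2$ by elements of $H^1_0$. This gives a $j$-dimensional subspace of $H_0^1$, independent of $\varepsilon$, on which $\int(\kappa-\kappa_0)\varphi^2\le2\delta\|\varphi\|^2$. Hence $\limsup\varepsilon E_j\le2\delta$.

For the other two claims, use $j$ disjoint bumps in a ball of radius $\varepsilon^{1/4}$ about $x_0$, or in the open set, respectively. ∎

**Scaling.** Dilate $\Sigma$ by $1/\varepsilon$. The width becomes $1$, the shape operator becomes $\varepsilon L$, and all the min–max values above are multiplied by $\varepsilon^2$. To see this for (2), multiply $w$ by $\varepsilon$. Unless stated otherwise, we therefore assume from now on that
$$\varepsilon=1,\qquad \|L\|\le\eta,$$
where $\eta$ is the original $\varepsilon K$ and is small. Put
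$$W=\kappa-\kappa_0\in[0,2n\eta],\qquad \mathfrak p[\varphi]=\|\nabla\varphi\|^2+\int_\Sigma W\varphi^2 .$$
Then $E_j$ is the $j$-th min–max value of $\mathfrak p$. Unmarked norms of functions are unweighted $L^2$ norms.

**The transverse problem.** Let $Y$ be the space of $y\in H^1(0,1)$ with $y(0)=0$ and $\int y\chi=0$. For $y=\sum_{p\ge1}y_p\chi_p\in Y$ put
$$|y|_Y^2=\int_0^1(y'^2-\Lambda y^2)=\sum_{p\ge1}\gamma_py_p^2 .$$
This norm is equivalent to the $H^1$ norm, and $2\pi^2\int y^2\le|y|_Y^2$. We write $\|\cdot\|_Y$ for the norm of $L^2(\Sigma;Y)$. Direct integration gives, for $p\ge1$,
$$\int\chi'\chi=1,\qquad\int t\chi^2=\tau,\qquad\int\chi'\chi_p=\frac1{o_p},\qquad\int t\chi\chi_p=\beta_p .$$
Define
$$\beta=(t-\tau)\chi=\sum_{p\ge1}\beta_p\chi_p,\qquad \zeta=\sum_{p\ge1}\zeta_p\chi_p\in Y.$$

**Lemma 7.** Fix a point of $\Sigma$ at which $\|L\|\le\eta$. The problem
$$-(hu')'=\nu hu,\qquad u(0)=u'(1)=0$$
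has a solution $(\nu,u)$, depending continuously on $L$, with $u=\chi+v$, $v\in Y$, and
$$\nu=V+O(\eta^4),\qquad |v-\kappa\zeta|_Y=O(\eta^2).$$

*Proof.* The equation is $-u''+gu'=\nu u$, where
$$g=-h'/h=\kappa+t\operatorname{tr}L^2+t^2\operatorname{tr}L^3+O(\eta^4)\quad\text{in }C^1[0,1].$$
The operator has a fixed domain in $H^2$ and depends analytically on the entries of $L$. At $L=0$ the eigenvalue $\Lambda$ is simple. By perturbation theory [12, Chapter VII], $\nu$ and $u\in H^2$, normalized by $\int u\chi=1$, are analytic in $L$ near $0$. Their linear terms satisfy
$$-v_1''-\Lambda v_1=\nu_1\chi-\kappa\chi'.$$
Hence $\nu_1=\kappa$ and $v_1=\kappa\zeta$.

To expand $\nu$ further, put $y=h^{1/2}u$. Then
$$-y''+Uy=\nu y,\qquad y(0)=0,\qquad y'(1)+by(1)=0,$$
where $b=g(1)/2$ and $U=g^2/4-g'/2=U_0+tU_1+O(\eta^4)$, with
$$U_0=\tfrac14\kappa^2-\tfrac12\operatorname{tr}L^2,\qquad U_1=\tfrac12\kappa\operatorname{tr}L^2-\operatorname{tr}L^3 .$$
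For $U=0$ the eigenvalue near $\Lambda$ is $(\frac\pi2+\delta)^2$, where $(\frac\pi2+\delta)\tan\delta=b$. It equals
$$\Lambda+2b-\frac{4b^2}{\pi^2}+\Big(\frac{32}{\pi^4}-\frac8{3\pi^2}\Big)b^3+O(b^4),$$
and its normalized eigenfunction is $\chi+O(\eta)$. Since $U_0$ is constant in $t$ and $U_1=O(\eta^3)$, the potential adds $U_0+\tau U_1+O(\eta^4)$. Substituting $2b=\kappa+\operatorname{tr}L^2+\operatorname{tr}L^3+O(\eta^4)$ gives $V$. ∎

The functions $\nu$ and $v$ are only measurable in $x$. We never differentiate them in $x$.

## 4. Proof of Theorem 1 and Corollary 2

For $\varphi\in H_0^1(\Sigma)$ and $w\in\mathcal W$ put
$$F(\varphi,w)=\|\nabla w+\beta S\nabla\varphi\|^2+\|w-v\varphi\|_Y^2,\qquad \widetilde{\mathcal N}[\varphi]=\min_{w\in\mathcal W}F(\varphi,w).$$
The minimizer $X\varphi$ depends linearly on $\varphi$. Replacing $v$ by $\kappa\zeta$ turns $\widetilde{\mathcal N}$ into $\mathcal N$.

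**Lemma 8.** We have
$$\mathcal N[\varphi]+\widetilde{\mathcal N}[\varphi]\le C\big(\eta^2\|\nabla\varphi\|^2+\|W\varphi\|^2+\eta^4\|\varphi\|^2\big),\tag{8}$$
$$|\mathcal N[\varphi]-\widetilde{\mathcal N}[\varphi]|\le C\eta^2\big(\mathfrak p[\varphi]+\eta^2\|\varphi\|^2\big).\tag{9}$$

*Proof.* Consider the Hilbert space of pairs consisting of an $L^2$ tangential vector field on $\Sigma\times(0,1)$ and an element of $L^2(\Sigma;Y)$. Let $\Pi$ be the orthogonal projection onto the complement of the closed subspace $\{(\nabla w,w):w\in\mathcal W\}$. Put
$$\xi_1=(-\beta S\nabla\varphi-\kappa_0\zeta\nabla\varphi,\ 0),\qquad \xi_2=(0,\ W\zeta\varphi),\qquad \xi_3=(0,\ (v-\kappa\zeta)\varphi).$$
Since $\kappa_0\zeta\varphi\in\mathcal W$,
$$\mathcal N[\varphi]=\|\Pi(\xi_1+\xi_2)\|^2,\qquad\widetilde{\mathcal N}[\varphi]=\|\Pi(\xi_1+\xi_2+\xi_3)\|^2 .$$
Moreover,
$$\|\xi_1\|\le C\eta\|\nabla\varphi\|,\qquad \|\xi_2\|\le C\|W\varphi\|,\qquad \|\xi_3\|\le C\eta^2\|\varphi\|.$$
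This proves (8). It also bounds the terms $2\langle\Pi\xi_1,\xi_3\rangle$ and $\|\Pi\xi_3\|^2$ of $\widetilde{\mathcal N}-\mathcal N$ as required in (9).

The remaining term is $2\langle\Pi\xi_2,\xi_3\rangle$, and here we use $W\ge0$. Let $T_p=\gamma_p(\gamma_p-\Delta)^{-1}$. Write $v-\kappa\zeta=\sum d_p(x)\chi_p$, so that $\|d_p\|_\infty\le C\eta^2/p$ by Lemma 7. Computing the projection mode by mode gives
$$\langle\Pi\xi_2,\xi_3\rangle=\sum_{p\ge1}\gamma_p\zeta_p\,\big\langle(1-T_p)(W\varphi),\,d_p\varphi\big\rangle .$$
The operator $T_p$ is self-adjoint and preserves positivity. The spectral theorem gives $\|(1-T_p)f\|\le\|\nabla f\|$ for $f\in H^1_0$. Taking $f=|\varphi|$, we obtain
$$\big\langle|T_p(W\varphi)|,|\varphi|\big\rangle\le\big\langle W|\varphi|,T_p|\varphi|\big\rangle\le\int W\varphi^2+\|W\varphi\|\,\|\nabla\varphi\|\le C\mathfrak p[\varphi].$$
Since $\gamma_p|\zeta_p|\le1/p$, the $p$-th term of the series is at most $C\eta^2p^{-2}\mathfrak p[\varphi]$ in absolute value. Summing proves (9). ∎

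**Proposition 9.** Fix $\theta'<2\pi^2$. Let $z=\Lambda+\kappa_0+E$ with $|E|\le\theta'$, and put
$$R[\varphi]=\eta^2\big(\mathfrak p[\varphi]+(|E|+\eta^2)\|\varphi\|^2\big).$$
For small $\eta$, all $\varphi\in H_0^1(\Sigma)$ and all $w\in\mathcal W$,
$$(q-zm)[\varphi\chi+w]\ge(e-zm_*)[\varphi]-CR[\varphi],$$
$$(q-zm)[\varphi\chi+X\varphi]\le(e-zm_*)[\varphi]+CR[\varphi].$$

*Proof.* We write $\psi=\varphi\chi+w$ also as
$$\psi=\varphi u+r,\qquad r=w-v\varphi\in L^2(\Sigma;Y).$$
The first decomposition is used for tangential derivatives, and the second for all other terms. With $A(t)=h(1-tL)^{-2}$,
$$(q-zm)[\psi]=\iint A\nabla\psi\cdot\nabla\psi+\iint h\big((\partial_t\psi)^2-\nu\psi^2\big)+\iint(\nu-z)h\psi^2 .$$

*First term.* We have $A(t)=A(\tau)+(t-\tau)S+O(\eta^2)$ and $A=1+O(\eta)$. Also $\int(t-\tau)\chi^2\,dt=0$ and $\int\chi\nabla w\,dt=0$. Thus the term equals
$$\int_\Sigma A(\tau)\nabla\varphi\cdot\nabla\varphi+2\langle\beta S\nabla\varphi,\nabla w\rangle+\|\nabla w\|^2+O\big(\eta^2\|\nabla\varphi\|^2+\eta\|\nabla w\|^2\big).$$
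Since $S=O(\eta)$, this is
$$\int_\Sigma A(\tau)\nabla\varphi\cdot\nabla\varphi+(1+O(\eta))\|\nabla w+\beta S\nabla\varphi\|^2+O(\eta^2\|\nabla\varphi\|^2).$$

*Second term.* By the equation for $u$, we may replace $\psi$ by $r$. The term is therefore $(1+O(\eta))\|r\|_Y^2$.

*Third term.* Both $v$ and $r$ are orthogonal to $\chi$, and $h$ is affine in $t$ up to $O(\eta^2)$. Hence, at almost every $x$,
$$\int hu^2\,dt=\rho+O(\eta^2),\qquad \int hur\,dt=O(\eta)|r|_Y .$$
For any fixed $\delta>0$, Young's inequality gives
$$\Big|\int h\psi^2\,dt-\rho\varphi^2\Big|\le C_\delta\eta^2\varphi^2+\frac{1+\delta+C\eta}{2\pi^2}\,|r|_Y^2 .$$
In addition, $\nu=V+O(\eta^4)$ and $|\nu-z|\le W+|E|+C\eta^2\le|E|+C\eta$.

Adding the three terms, we find
$$\big|(q-zm)[\psi]-(e^{\rm loc}-zm_*)[\varphi]-F(\varphi,w)\big|\le\vartheta F(\varphi,w)+CR[\varphi],$$
where $\vartheta=C\eta+(1+\delta)|E|/(2\pi^2)$. Choose $\delta$, and then $\eta$, so small that $\vartheta\le1$ for all $|E|\le\theta'$.

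Now $F(\varphi,w)\ge\widetilde{\mathcal N}[\varphi]$, with equality at $w=X\varphi$. By (8) and $W^2\le C\eta W\le C\eta^2$, we have $\vartheta\widetilde{\mathcal N}\le CR$. Finally, (9) allows us to replace $\widetilde{\mathcal N}$ by $\mathcal N$. ∎

**Comparison with $\mathfrak p$.** From (8) and $|\kappa^2-\kappa_0^2|\le C\eta W$ we get
$$\big(e-(\Lambda+\kappa_0)m_*\big)[\varphi]=\mathfrak p[\varphi]+\int\big(\tfrac12\operatorname{tr}L^2+c_*\kappa_0^2\big)\varphi^2+O\big(\eta\,\mathfrak p[\varphi]+\eta^3\|\varphi\|^2\big).\tag{10}$$
Since $\rho=1+O(\eta)$, it follows that
$$\mathfrak p\le2\big(e-(\Lambda+\kappa_0)m_*\big)+C\eta^2m_*.\tag{11}$$
By min–max it also follows that
$$\mu_j=\Lambda+\lambda_j\big(-\Delta+\kappa+\tfrac12\operatorname{tr}L^2\big)+c_*\kappa_0^2+O\big(\eta(E_j+\eta^2)\big).\tag{12}$$
Statements (10)–(12) hold equally for $e^{\rm loc}$ and $\mu_j^{\rm loc}$.

**Proof of Theorem 1.** Fix $\theta'\in(\theta,2\pi^2)$ and put $M=E_j+\eta^2$. By (12), $|\mu_j-\Lambda-\kappa_0|$ is at most $CM$, and also at most $\theta+C\eta$. Let
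$$z_\pm=\mu_j\pm B\eta^2M,\qquad f=e-\mu_jm_*,$$
with $B$ to be chosen. If $\eta$ is small depending on $B$, the corresponding values of $E$ satisfy $|E|\le\theta'$ and $|E|\le(C+1)M$. By (11), the error in Proposition 9 is then at most
$$C_1\eta^2f+C_2\eta^2M\,m_*,$$
where $C_1,C_2$ do not depend on $B$. Choose $B=C_2+1$. Proposition 9 gives
$$(q-z_+m)[\varphi\chi+X\varphi]\le(1+C_1\eta^2)f[\varphi]-\eta^2M\,m_*[\varphi],\tag{13}$$
$$(q-z_-m)[\psi]\ge(1-C_1\eta^2)f[P\psi].\tag{14}$$

By the definition of $\mu_j$, the right side of (13) is nonpositive on some $j$-dimensional subspace. The map $\varphi\mapsto\varphi\chi+X\varphi$ is injective, so $\lambda_j\le z_+$.

Suppose that $\lambda_j<z_-$. Then $q-z_-m$ is negative definite on some $j$-dimensional subspace. By (14), $P$ is injective on this subspace and $f$ is negative definite on its image. This contradicts the definition of $\mu_j$.

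Hence $|\lambda_j-\mu_j|\le B\eta^2(E_j+\eta^2)$. Undoing the scaling proves the theorem. ∎

**Proof of Corollary 2.** Combine Theorem 1 with (12). For $n=1$ we have $\operatorname{tr}L^2=\kappa^2$, which may be replaced by $\kappa_0^2$ in (10) within the stated error. Lemma 6 then gives (3). ∎

## 5. Proof of Theorem 3

In this section constants may depend on $N$. Give $\mathcal Q$ the inner product $q$. Its norm $\|\cdot\|_q$ is equivalent to the $H^1$ norm, uniformly in $\eta$. We use three facts:

- The forms $q-q_0$ and $a-a_0$ have norm $O(\eta)$ on $\mathcal Q$.
- The subspaces $J_0H_0^1$ and $\mathcal W$ are orthogonal for both $q_0$ and $a_0$.
- The form $a_0$ is coercive on $\mathcal W$.

**Step 1: the recursion is well defined.** We claim that $J_N-J_0$ maps $H_0^1$ into $\mathcal W$ with norm at most $C\eta$. This is trivial for $N=0$. Assume it for $N$. Then $PJ_N=1$ and $\|J_N\varphi\|_q\asymp\|\varphi\|_{H^1}$. So (4) defines an operator $Z_N$ on $H_0^1$ of norm at most $C$. Moreover,
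$$|a(J_N\varphi,w)|+|q(J_N\varphi,w)|\le C\eta\|\varphi\|_{H^1}\|w\|_q\qquad(w\in\mathcal W).\tag{15}$$
Hence (5) gives $\|J_{N+1}-J_N\|\le C\eta$, which proves the claim for $N+1$.

Since $J_N$ is injective, min–max gives $\mu_j^{(N)}\ge\lambda_j$.

**Step 2: the low-energy subspace.** Define a bounded self-adjoint operator $Z$ on $(\mathcal Q,q)$ by
$$q(Z\psi,\phi)=a(\psi,\phi).$$
Its min–max values are $1-\Lambda/\lambda_i$. Put $\sigma=\eta+E_j$. By Corollary 2, both $\lambda_1$ and $\lambda_j$ equal $\Lambda+O(\sigma)$.

Let $\ell=1-\Lambda/\lambda_j+\delta$ with $0<\delta<\eta$, and let $\mathcal E$ be the spectral subspace of $Z$ for $(-\infty,\ell]$. Then
$$\dim\mathcal E\ge j,\qquad Z\mathcal E\subset\mathcal E,\qquad\|Z|_{\mathcal E}\|\le C\sigma .$$
Let $D_N=(1-J_NP)|_{\mathcal E}$, which takes values in $\mathcal W$. We show that
$$\|D_N\|\le C\eta\,\sigma^N.\tag{16}$$

For $\psi\in\mathcal E$ and $w\in\mathcal W$,
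$$a_0(D_0\psi,w)=(a_0-a)(\psi,w)+(q-q_0)(Z\psi,w)+q_0(D_0Z\psi,w).$$
Thus $\|D_0\|\le C\eta+C\sigma\|D_0\|$. For small $\sigma$ this proves (16) for $N=0$.

**Step 3: each iteration gains a factor $\sigma$.** Let $\psi\in\mathcal E$ and $y=Z_NP\psi-PZ\psi$. Insert
$$\psi=J_NP\psi+D_N\psi,\qquad Z\psi=J_NPZ\psi+D_NZ\psi$$
into $a(\psi,\phi)=q(Z\psi,\phi)$. For every $\phi\in\mathcal Q$ this gives
$$a(J_NP\psi,\phi)-q(J_NZ_NP\psi,\phi)=-a(D_N\psi,\phi)+q(D_NZ\psi,\phi)-q(J_Ny,\phi).\tag{17}$$

First take $\phi=J_Ny$. The left side vanishes by (4), so (15) yields
$$\|y\|_{H^1}\le C\eta\|D_N\|\,\|\psi\|_q .$$

Next take $\phi=w\in\mathcal W$. By (5), the left side of (17) is $a_0((D_{N+1}-D_N)\psi,w)$. Therefore
$$a_0(D_{N+1}\psi,w)=(a_0-a)(D_N\psi,w)+q(D_NZ\psi,w)-q(J_Ny,w).$$
Each term on the right is at most $C\sigma\|D_N\|\|\psi\|_q\|w\|_q$ in absolute value. Coercivity gives $\|D_{N+1}\|\le C\sigma\|D_N\|$, and (16) follows by induction.

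**Step 4: the eigenvalue error is quadratic.** For small $\sigma$ we have $\|D_N\|\le\frac12$. Then the space
$$J_NP\mathcal E=\{\psi-D_N\psi:\psi\in\mathcal E\}$$
has dimension at least $j$. Let $\phi=\psi-D_N\psi$ be one of its elements. Its component orthogonal to $\mathcal E$ has norm at most $\|D_N\psi\|_q\le2\|D_N\|\|\phi\|_q$. The subspace $\mathcal E$ reduces $Z$, and $Z\le\ell$ on it. Hence
$$a[\phi]-\ell\,q[\phi]\le C\|D_N\|^2q[\phi].$$
Apply min–max, use (16), and let $\delta\to0$. We obtain
$$\frac\Lambda{\lambda_j}-\frac\Lambda{\mu_j^{(N)}}\le C\eta^2\sigma^{2N}.$$
Since $\lambda_j=\Lambda+O(\sigma)$, this implies $\mu_j^{(N)}-\lambda_j\le C\eta^2\sigma^{2N}$. Undoing the scaling proves Theorem 3. ∎

## 6. Proof of Theorem 4, and an example

**Upper bound.** Let $f$ be a bounded Lipschitz function on $\Sigma$. Taking $w=\zeta_pf\varphi$ in (2) gives
$$\mathcal N[\varphi]\le C\big(\eta^2+\|f\|_\infty^2\big)\|\nabla\varphi\|^2+C\int\big(|\nabla f|^2+(\kappa-f)^2\big)\varphi^2.\tag{18}$$
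Truncating $\kappa$ on a null set does not increase $\omega$, so we may assume $|\kappa|\le n\eta$ everywhere. Write $\omega=\omega(1)$ in the scaled variables. Subdividing paths shows that
$$|\kappa(x)-\kappa(y)|\le\omega\,(1+d(x,y)).$$
Hence $f(x)=\inf_y\{\kappa(y)+\omega\,d(x,y)\}$ satisfies
$$|f|\le n\eta,\qquad|\nabla f|\le\omega,\qquad|f-\kappa|\le\omega .$$
So $0\le\mathcal N[\varphi]\le C\eta^2\mathfrak p[\varphi]+C\omega^2\|\varphi\|^2$. By min–max and the versions of (11) and (12) for $e^{\rm loc}$,
$$0\le\mu_j-\mu_j^{\rm loc}\le C\omega^2+C\eta^2(E_j+\eta^2).$$
Together with Theorem 1, this proves (6).

**Lower bound.** After scaling, $\kappa(s)=\sum_l2^{-k}b_l\cos(2^{l-k}s)$. Put $b=2^{-k}b_k\le\eta$. We claim that
$$\mathcal N[\varphi]\ge cb^2\|\varphi\|^2-C\eta^2\|\varphi'\|^2 .\tag{19}$$
Let $\|\varphi\|=1$, $\delta=\|\varphi'\|$ and $T=\mathcal N[\varphi]^{1/2}$. We may assume $\delta\le1$, since otherwise the right side of (19) is nonpositive when $C\ge c$.

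The function $\kappa(s)\cos s$ equals $b/2$ plus a sum of cosines. Their frequencies have modulus at least $\frac12$, and their amplitudes sum to at most $\eta$. Integration by parts therefore gives
$$\Big|\int\kappa\varphi^2\cos s\,ds-\frac b2\Big|\le C\eta\delta .$$

Let $w$ be the minimizer of the term $p=1$ in (2). Then
$$\|w-\zeta_1\kappa\varphi\|\le T,\qquad\|w'\|\le T+C\eta\delta,\qquad\|w\|\le T+C\eta .$$
Consequently,
$$|\zeta_1|\,\Big|\int\kappa\varphi^2\cos s\,ds\Big|\le T+\Big|\int(w\varphi)'\sin s\,ds\Big|\le3T+C\eta\delta .$$
Thus $b\le C(T+\eta\delta)$, which proves (19). As above, (11), (12), min–max and Theorem 1 now give (7). ∎

**Example: a circular bend.** We return to the original units. Let $\Sigma$ be an infinite curve with $\kappa=-1$ on $(0,\ell)$, where $0<\ell<\pi$, and $\kappa=0$ elsewhere. For each fixed $j$,
$$\lambda_j=\frac{\pi^2}{4\varepsilon^2}-\frac1\varepsilon+\frac34-\frac1{\pi^2}-\Big(\frac34-\frac{10}{3\pi^2}+\frac4{\pi^4}\Big)\varepsilon+\Big(\frac{j\pi}{\ell+2\sqrt\varepsilon+\tau\ell\varepsilon}\Big)^2+O(\varepsilon^{3/2}).$$

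To prove this, note that $E_j=O(1)$, so $\lambda_j=\mu_j+O(\varepsilon^2)$. Let $f=-1$ on $[0,\ell]$, let $f=0$ outside $[-\varepsilon,\ell+\varepsilon]$, and let $f$ be affine in between. Put $G=\mathbb R\setminus(0,\ell)$. The unscaled form of (18) gives
$$\mathcal N[\varphi]\le C\varepsilon^2\|\varphi'\|^2+C\varepsilon\sup_G\varphi^2\le C\varepsilon^{3/2}\big(\|\varphi'\|^2+\varepsilon^{-1}\|\varphi\|_{L^2(G)}^2\big).$$
By (11) and min–max, $\mu_j=\mu_j^{\rm loc}+O(\varepsilon^{3/2})$.

The local operator is a square well of width $\ell(1+\tau\varepsilon)$ and depth $D=\varepsilon^{-1}+O(1)$. Its $j$-th eigenvalue is $V|_{\kappa=-1}+\xi^2$, where
$$\xi\ell(1+\tau\varepsilon)+2\arcsin(\xi/\sqrt D)=j\pi.$$
Expanding the arcsine gives the formula.

## 7. Proof of Theorem 5

**Upper bound.** Scale to unit width, but keep $\varepsilon$ as the small parameter. Then $L=O(\varepsilon)$, $z=\Lambda-\varepsilon k$, and $c\varepsilon\le\kappa+\varepsilon k\le C\varepsilon$. Constants may now depend on the original $K$, $k$ and $k+\kappa_0$. We must show that the scaled resolvents differ by $O(1)$.

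The form of $\hat H_0-z$ is
$$l_0[\psi]=a_0[\psi]+\iint(\kappa+\varepsilon k)\psi^2 .$$
It is diagonal for the splitting $\psi=\varphi\chi+w$, and
$$l_0[\psi]\asymp\|\nabla\varphi\|^2+\varepsilon\|\varphi\|^2+\|w\|_{H^1}^2 .$$

The form $\mathfrak b=q-zm-l_0$ has norm $O(\varepsilon)$ on $\mathcal Q$. On the first transverse mode there is an additional cancellation, because
$$\int_0^1h(\chi'^2-\Lambda\chi^2)\,dt=-\int_0^1h'\chi\chi'\,dt=\kappa+O(\varepsilon^2).$$
Hence
$$|\mathfrak b[\psi]|\le C\varepsilon\big(\|\nabla\varphi\|^2+\varepsilon\|\varphi\|^2+\|\varphi\|\,\|w\|_{H^1}+\|w\|_{H^1}^2\big)\le C\varepsilon^{1/2}l_0[\psi].\tag{20}$$
Let $\mathcal B$ be the self-adjoint operator representing $\mathfrak b$ in $(\mathcal Q,l_0)$. By (20), $\|\mathcal B\|\le C\varepsilon^{1/2}$.

Let $\|f\|=1$ and $\psi=(\hat H_0-z)^{-1}f=\varphi\chi+w$. Since $l_0$ is diagonal,
$$l_0[\psi]\le C/\varepsilon,\qquad\|\varphi\|\le C/\varepsilon,\qquad\|w\|_{H^1}\le C .$$
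The first inequality in (20) therefore gives $|\mathfrak b[\psi]|\le C$.

The solution of $(q-zm)(\mathcal Gf,\cdot)=\langle f,\cdot\rangle$ is $\mathcal Gf=(1+\mathcal B)^{-1}\psi$. Thus
$$\langle f,\mathcal Gf-\psi\rangle=-\mathfrak b[\psi]+O\big(\|\mathcal B\|^2l_0[\psi]\big)=O(1).$$
Both $\mathcal G$ and $(\hat H_0-z)^{-1}$ are symmetric, so $\|\mathcal G-(\hat H_0-z)^{-1}\|\le C$. Since $\|\mathcal G\|\le C/\varepsilon$ and $h=1+O(\varepsilon)$,
$$(\hat H_\varepsilon-z)^{-1}=h^{1/2}\mathcal Gh^{1/2}=\mathcal G+O(1).$$
This proves the upper bound.

**Lower bound.** In the original units, the two resolvents have norms $(\lambda_1-z)^{-1}$ and $(\lambda_1(\hat H_0)-z)^{-1}$. Both denominators equal $(k+\kappa_0+o(1))/\varepsilon$. By Corollary 2, Lemma 6 and $\operatorname{tr}L^2\ge0$,
$$\lambda_1-\lambda_1(\hat H_0)\ge c_*\kappa_0^2+o(1).$$
The norm of a difference is at least the difference of the norms, and the lower bound follows. ∎
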